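\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Thermodynamic fluctuation to all orders in black string flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black string that falls through a planar horizon carries a steady flux of mass and charge. So far only second moments of these fluxes have been proposed. We obtain all their joint cumulants, at leading semiclassical order and for long observation times. For the locally stable members of a family of strings with string charge and 0-brane charge, in every dimension from five upwards, we show that the cumulants are exactly those of a Poisson stream of independent lumps, and we compute the mass spectrum of the lumps. The spectrum is positive precisely when the dilaton is not a ghost. We derive the critical exponents of all cumulants and a sharp Gaussian bound on the fluctuation of the horizon entropy current. The neutral flow has stationary fluctuations only in a cavity smaller than its photon sphere, and there we give all cumulants of its mass flux.
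\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gravity in the extra dimensions of string theory admits extended horizons, and an extended horizon can be stationary without being in equilibrium. Such horizons are a natural place to ask how far the statistical meaning of black hole entropy reaches.

An exact example is the black string flow of Emparan and Mart\'inez \cite{EM}. A thin black string falls along its length into a black hole so large that its horizon is a plane. The two horizons join into a funnel, through which the string delivers mass and charge at a constant rate.

The fluctuations of these rates were studied by Sun and Huang \cite{SH}, following work on evaporating black holes \cite{PR,SCY}. They used the ratio of mean flux to thermodynamic force as the transport coefficient of Landau--Lifshitz theory \cite{LL}. This gave second moments for neutral flows and for a five-dimensional charged flow, with a divergence in the entropy flux at extremality. As far as we know, these are the only results on the noise of this flow. They stop at second order, and they presume linear response, although the flow is not close to equilibrium \cite{EM}. Indeed, the charge variance in \cite{SH} is negative when the string and the hole have charges of the same sign.

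More is known about neighbouring problems. Equilibrium second moments near extremality were studied in \cite{CM,BDMS}. Doyon and Myers \cite{DM} showed how the full statistics of ballistic transport along any ray follows from hydrodynamics, extending results for conformal and holographic theories \cite{BD,BDLS}. For two-dimensional conformal theories, Bernard and Doyon found that this statistics is that of independent Poisson processes \cite{BD}, and the same question was examined for integrable theories in \cite{CCDH}. Recent work has treated counting statistics on local causal horizons \cite{Basso} and a trade-off relation for black hole entropy fluctuations \cite{GH}.

Our starting point is that the flowing horizon cuts every cylinder around the string in a spacelike surface. Einstein's fluctuation formula then applies to the fluxes, and no transport coefficient is needed. The resulting generating function has the same form as that of \cite{DM} for a ray outside the sound cone. Our main new result is its solution for charged strings: a Poisson representation with an explicit positive spectrum, valid from extremality all the way to the Gregory--Laflamme threshold. It gives every joint cumulant of the mass and charge fluxes.

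Section II describes the horizon and its entropy current. Section III derives the generating function and solves the neutral flow. Section IV states the main result and its critical limits. Section V bounds the fluctuation of the horizon entropy, and section VI concludes. The longer calculations are in two appendices.

\section{Null hypersurface and its entropy current}

We treat neutral and charged strings together. Take a black $p$-brane in $D=n+p+3$ dimensions, with $n,p\ge1$, worldvolume coordinates $x^a=(t,z,y^1,\dots,y^{p-1})$ and constant unit velocity $u^a$,
\begin{equation}\label{metric}
ds^2=H^{-\frac{n}{D-2}}\Big(\eta_{ab}+\frac{\mu}{r^n}u_au_b\Big)dx^adx^b
+H^{\frac{p+1}{D-2}}\Big(\frac{dr^2}{f}+r^2d\Omega_{n+1}\Big),
\end{equation}
\begin{equation}
f=1-\frac{\mu}{r^n},\qquad \mu=r_0^n,\qquad
H=\prod_i\Big(1+\frac{\mu\sinh^2\alpha_i}{r^n}\Big)^{N_i}.
\end{equation}
The $y$ directions form a torus of unit volume, so this is a black string in $n+4$ dimensions. The brane charges become string charges, and the momenta along $y$ become 0-brane (electric) charges. We write $N=\sum_iN_i$ and consider three classes of known solutions \cite{HS,CT,EHNO}.

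(i) The neutral brane, $H=1$.

(ii) The brane with one charge, in gravity coupled to a $(p+2)$-form field strength and a dilaton with coupling
\begin{equation}\label{coupling}
a_\phi^2=\frac4N-\frac{2(p+1)n}{D-2}\ge0 .
\end{equation}

(iii) The two-charge string in six dimensions ($n=2$) and the three-charge string in five dimensions ($n=1$). These have $p=1$, $N_i=1$ and arbitrary nonzero charges.

Let $\Omega$ be the area of the unit $S^{n+1}$ and $C=\Omega/16\pi G$. In the rest frame, the temperature, entropy density and pressure are
\begin{equation}\label{thermo}
T=\frac{n}{4\pi r_0\prod_i\cosh^{N_i}\alpha_i},\qquad
Ts=nC\mu,\qquad
P=-C\mu\Big(1+n\sum_iN_i\sinh^2\alpha_i\Big).
\end{equation}
The string charges are proportional to $q_i=\mu\sinh\alpha_i\cosh\alpha_i$. They cannot vary along the string, and we keep them fixed. Then $dP=s\,dT$, and the speed of sound is given by $c_s^2=d\ln T/d\ln s$.

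The flowing horizon is the outgoing null hypersurface whose normal tends to $k_adx^a=dt-dz$ at infinity \cite{EM}. The inverse worldvolume metric is $H^{n/(D-2)}[\eta^{ab}-(1-f)u^au^b/f]$, and $\eta^{ab}k_ak_b=0$. Hence the hypersurface is
\begin{equation}\label{horizon}
t-z=(k\cdot u)\int\frac{\sqrt{H(1-f)}}{f}\,dr,\qquad k\cdot u=u^t-u^z>0 .
\end{equation}
It meets a cylinder of constant $r$ in a cut $\Gamma$ on which $dt=dz$. Apart from the sphere, the metric on $\Gamma$ is
\begin{equation}\label{cut}
H^{-\frac{n}{D-2}}\Big[dy^2+(1-f)\big(u_y\cdot dy-(k\cdot u)\,dz\big)^2\Big].
\end{equation}
The bracket has determinant $(1-f)(k\cdot u)^2>0$. Thus $\Gamma$ is spacelike at every finite $r$.

The area of $\Gamma$ per unit time, divided by $4G$, is the entropy current that the horizon carries through the cylinder:
\begin{equation}
\dot S_H=\frac{\Omega}{4G}\,(k\cdot u)\,\big(\mu\,r^{n+2}H\big)^{1/2}.
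\end{equation}
At $r=r_0$ it equals $s\,k\cdot u$, the current of the string's own entropy. Using Eq.~\eqref{thermo} we can write
\begin{equation}\label{arealaw}
\dot S_H^{\,2}=\frac{\pi\Omega}{nG}\,\rho^{\,n+2}\,\dot J,\qquad
\dot J=Ts\,(k\cdot u)^2,\qquad \rho=rH^{\frac1{n+2}} .
\end{equation}
For $p=1$, $\rho$ is exactly the area radius of the sphere. For $p>1$ the two agree asymptotically. The quantity $\dot J$ is the component $T^{ab}k_ak_b$ of the stress tensor of the string, and we call it the heat flux. At given $\rho$, the entropy current depends on the state of the string only through $\dot J$.

\section{Non-equilibrium fluctuation to all orders}

To define the fluxes we enclose the string by a wall at $r=R$, on which the induced geometry and the scalar fields are fixed \cite{York,BY}. Let $h_{ab}$ be the flat worldvolume metric of the wall. The Brown--York tensor, integrated over the sphere, is conserved. For a uniform string it has the form
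\begin{equation}
\hat T^{ab}=\hat T\hat s\,\hat u^a\hat u^b+\hat P\,h^{ab},\qquad d\hat P=\hat s\,d\hat T,
\end{equation}
where hats denote quantities measured on the wall. The charges that cross the horizon during a time $L$ are
\begin{equation}
F_a=\int\hat T_a{}^b\,d\Sigma_b=(-M,\ \Pi,\ Q),
\end{equation}
integrated over a segment of $\Gamma$ with $\Delta t=\Delta z=L$. Here $M$ is the mass, $\Pi$ the momentum along the string and $Q$ the electric charge. The second moment of the mass flux is $\langle\delta M\,\delta M\rangle/L$, and similarly for the others.

Since $\Gamma$ is spacelike, it is a surface of simultaneity for a boosted observer on the wall. For that observer the $F_a$ are simply the charges of a long piece of a moving string, and the rest of the string is a reservoir with inverse temperature $\beta^a=u^a/T$. We therefore use Einstein's formula \cite{LL},
\begin{equation}\label{einstein}
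{\rm Prob}(F)\propto\exp\big[S(F)+\beta^aF_a\big],
\end{equation}
where $S(F)$ is the Bekenstein--Hawking entropy of the uniform string with charges $F$. This is our physical assumption. We apply it around the given uniform state, at leading order first in $G$ and then in $1/L$. Non-perturbative decay of that state is not included.

It is convenient to introduce the covariant potential \cite{Israel}
\begin{equation}
\Psi(\beta)=\sqrt{-h}\,(k\cdot\beta)\,\hat P(\hat T),\qquad
\hat T=(-h_{ab}\beta^a\beta^b)^{-1/2},\qquad \hat u^a=\hat T\beta^a .
\end{equation}
A uniform state has $F_a=L\sqrt{-h}\,[\hat T\hat s(k\cdot\hat u)\hat u_a+\hat Pk_a]$ and $S=L\sqrt{-h}\,\hat s\,k\cdot\hat u$. Since $\partial\hat T/\partial\beta^a=\hat T^2\hat u_a$, these obey
\begin{equation}
F_a=L\,\frac{\partial\Psi}{\partial\beta^a},\qquad S+\beta^aF_a=L\Psi .
\end{equation}
So $S$ is the Legendre transform of $L\Psi$. Both are of order $L/G$, and Laplace's method applied to Eq.~\eqref{einstein} gives
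\begin{equation}\label{K}
K(\lambda)\equiv\frac1L\ln\big\langle e^{\lambda^aF_a}\big\rangle=\Psi(\beta+\lambda)-\Psi(\beta).
\end{equation}
The derivatives of $K$ at $\lambda=0$ are the cumulants per unit time. At second order,
\begin{equation}\label{cov}
\frac{\langle\delta F_a\,\delta F_b\rangle}{L}=\sqrt{-h}\,\hat s\,\hat T^2
\Big[k_a\hat u_b+k_b\hat u_a+(k\cdot\hat u)\big(h_{ab}+(3+\hat c_s^{-2})\,\hat u_a\hat u_b\big)\Big].
\end{equation}

The uniform state is a nondegenerate maximum of Eq.~\eqref{einstein} exactly when this matrix is positive definite. In an orthonormal frame at rest with the string, $k_a=(k_0,\mathbf k)$ with $k_0>0$ and $|\mathbf k|^2=f_R\,k_0^2$, where $f_R=f(R)$. The bracket in Eq.~\eqref{cov} then has the blocks $k_0/\hat c_s^2$, $-\mathbf k$ and $k_0\mathbf 1$. Taking the Schur complement, we find that it is positive definite if and only if
\begin{equation}\label{criterion}
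0<\hat c_s^{\,2}<1/f_R .
\end{equation}
In words, the string must be thermodynamically stable and its sound must not overtake the horizon. This is an instance of the known link between maximal entropy and causality \cite{GAH}.

The wall can be removed at the end. The hatted quantities are analytic in $\mu$ and $R^{-n}$, once the constant flat-space pressure is subtracted, and they tend to those of Eq.~\eqref{thermo} as $R\to\infty$. The subtraction only shifts the mean fluxes.

Without a wall, a string that has no string charge always fails the test. In Einstein--Maxwell theory, with or without a dilaton, rescaling all lengths by $\ell$ maps solutions to solutions. It preserves the electric potential $\Phi$ and sends $T\to T/\ell$, $s\to\ell^{n+1}s$. The derivation of Eq.~\eqref{K} holds with $P=P(T,\Phi)$, and counting $M-\Phi Q$ for a static string shifts $1/T$ at fixed $\Phi$. The variance of $M-\Phi Q$ would therefore be
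\begin{equation}
LT^3\Big(\frac{\partial s}{\partial T}\Big)_\Phi=-(n+1)LT^2s<0 .
\end{equation}
This is the thermodynamic side of the Gregory--Laflamme instability \cite{GL,HNO}. In these theories, flows of the two types considered in \cite{SH} have no stationary fluctuations in open space. A cavity or a string charge is needed.

For the neutral string at rest in a cavity, the speed of sound is \cite{EMbox}
\begin{equation}
f_R\,\hat c_s^{\,2}=\frac{(n+2)(r_0/R)^n-2}{2(n+1)} .
\end{equation}
This is always less than one. So Eq.~\eqref{criterion} holds exactly when $R$ lies inside the photon sphere, $(R/r_0)^n<(n+2)/2$, which is the stability range found in \cite{GR,EMbox}. There Eq.~\eqref{cov} gives
\begin{equation}\label{neutral2}
\frac{\langle\delta M\,\delta M\rangle}{L}=\frac{2(n+1)\,T^2s\,\big[1-(r_0/R)^n\big]}{(n+2)(r_0/R)^n-2}.
\end{equation}
The cumulant of any order $l\ge2$ is (see appendix A)
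\begin{equation}\label{neutrall}
\frac{\kappa_l(M)}{L}=(-1)^l\,2C(n+1)R^nf_R^{\,l/2}\Big(\frac{n}{4\pi R}\Big)^{l-1}
v^{(l-1)}\Big(\frac{r_0\sqrt{f_R}}{R}\Big),
\end{equation}
where
\begin{equation}\label{v}
v(x)=\sum_{j\ge0}\binom{(1+\frac2n)j+\frac1n-1}{j}\frac{x^{2j+1}}{2j+1}.
\end{equation}
Appendix A also shows that these are the cumulants of an infinitely divisible probability distribution.

\section{Fluctuation for charged flows}

We now take the strings (ii) and (iii) and remove the wall. From Eq.~\eqref{thermo},
\begin{equation}\label{zeta}
\zeta\equiv\frac{d\ln T}{d\ln\mu}=\frac N2-\frac1n-\frac12\sum_iN_i\sech2\alpha_i,\qquad
c_s^{-2}=\frac1\zeta-1 .
\end{equation}
If $nN\le2$, then $\zeta<0$ and no state is stable. For $nN>2$ we define
\begin{equation}
\nu=\frac{2n}{nN-2},\qquad w_i=\frac{\nu N_i}{2},\qquad
B=\Big(\frac{4\pi}{n}\Big)^{\nu}\prod_iq_i^{w_i},\qquad
\varepsilon_0=nC\sum_iN_iq_i .
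\end{equation}
The condition $a_\phi^2\ge0$, which says that the dilaton is not a ghost, is equivalent to $\nu\ge p+1$. The strings (iii) have $\nu=2=p+1$.

Since $\sech2\alpha_i=\mu/\sqrt{\mu^2+4q_i^2}$, the function $\zeta$ decreases strictly from $1/\nu$ to $-1/n$ as $\mu$ grows. It has one simple zero, where the temperature reaches its maximum $T_c$. This is the threshold of the long-wavelength Gregory--Laflamme instability \cite{EHNO}. The states with smaller $\mu$ have $0<\zeta<1/2$ and satisfy Eq.~\eqref{criterion}. They form the stable branch $0<T<T_c$.

Our main result holds on the whole of this branch and for every velocity $u^a$. It has two parts, which are proved in appendix B. The first is that the pressure has a convergent expansion in which \emph{every coefficient is positive}:
\begin{equation}\label{series}
P(T)=-\varepsilon_0+\sum_{j\ge1}A_jT^{j\nu},\qquad
A_j=\frac{nC\,B^j}{\nu j^2}\,[\mu^{j-1}]\exp\Big(j\sum_iw_i\arcsinh\frac{\mu}{2q_i}\Big)>0 .
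\end{equation}
Here $[\mu^{j-1}]$ extracts a Taylor coefficient, and the radius of convergence corresponds to $T=T_c$. For a single charge,
\begin{equation}\label{single}
A_j=\frac{nNCq}{4\,j!}\Big(\frac Bq\Big)^j\,
\frac{\Gamma\big(\frac{j(w+1)-1}{2}\big)}{\Gamma\big(\frac{j(w-1)+3}{2}\big)} .
\end{equation}

The second is that the generating function of all the fluxes is
\begin{equation}\label{poisson}
K(\lambda)=-\varepsilon_0\,k\cdot\lambda+\int d^{p+1}\xi\;(k\cdot\xi)\,\varrho(m^2)\,e^{\beta\cdot\xi}\,\big(e^{\lambda\cdot\xi}-1\big).
\end{equation}
The integral runs over future-directed momenta $\xi^a$ with $m^2=-\xi\cdot\xi\ge0$, and the spectrum is the \emph{positive} measure
\begin{equation}\label{spectrum}
\varrho(m^2)=\frac{1}{4(4\pi)^{\frac{p-1}{2}}}\sum_{j\ge1}
\frac{A_j\,(m^2/4)^{\delta_j-1}}{\Gamma(\sigma_j)\,\Gamma(\delta_j)},\qquad
\sigma_j=\frac{j\nu}{2},\qquad \delta_j=\sigma_j-\frac{p+1}{2}.
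\end{equation}
When $\nu=p+1$ we have $\delta_1=0$, and the first term is read as a delta function at $m^2/4=0$. Eq.~\eqref{poisson} holds whenever $\beta+\lambda$ is future timelike and its temperature does not exceed $T_c$.

Eq.~\eqref{poisson} is the generating function of a compound Poisson process. The extremal part of the string, of mass density $\varepsilon_0$, crosses the horizon without noise. The remainder crosses as if it consisted of independent lumps of momentum $\xi^a$, arriving at the finite total rate $(k\cdot\beta)(P+\varepsilon_0)$. This is the statistics of the effusion of an ideal relativistic gas \cite{effusion}, here with mass spectrum $\varrho$. The integral converges up to $T_c$ and diverges above it, so the Gregory--Laflamme threshold is the Hagedorn temperature of that gas.

The no-ghost condition is also necessary for such a representation. For any positive $\varrho$, the quantity $-\eta^{ab}\langle\delta F_a\delta F_b\rangle$ is a positive average of $m^2$. By Eq.~\eqref{cov} it equals $LsT^2(k\cdot u)(c_s^{-2}-p)$, and $c_s^{-2}\to\nu-1$ as $T\to0$. If the family (ii) is continued to $a_\phi^2<0$, this quantity becomes negative at low temperature.

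We can now list the cumulants. Let $(x)_l=x(x+1)\cdots(x+l-1)$. For a string at rest, $\Psi=-\varepsilon_0\beta^t+\sum_jA_j(\beta^t)^{1-j\nu}$, so for $l\ge2$
\begin{equation}\label{masscum}
\frac{\kappa_l(M)}{L}=\sum_{j\ge1}A_j\,(j\nu-1)_l\,T^{j\nu+l-1}.
\end{equation}
To include electric charge, take $p\ge2$ and a velocity along one torus direction, $u^t=\gamma=\cosh\chi$ and $u^y=\gamma V$. Then $V=\tanh\chi$ is the electric potential and $T/\gamma$ is the Hawking temperature. One example is the F1--D0 string ($n=6$, $N=1$, $p=2$). Five-dimensional examples have $n=1$, $p=2$ and $2<N\le8/3$. With $b_\pm=\beta^t\pm\beta^y=e^{\pm\chi}/T$, the $j$th term of $\Psi$ is
\[
\tfrac12A_j\big(b_+^{1-\sigma_j}b_-^{-\sigma_j}+b_+^{-\sigma_j}b_-^{1-\sigma_j}\big),
\]
and $b_\pm$ is conjugate to $(M\mp Q)/2$. The joint cumulant of order $l$ in $(M-Q)/2$ and order $l'$ in $(M+Q)/2$ is therefore, for $l+l'\ge2$,
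\begin{equation}\label{joint}
\frac{\kappa_{l,l'}}{L}=\frac{e^{(l'-l)\chi}}{2}\sum_{j\ge1}A_jT^{j\nu+l+l'-1}
\Big[e^{\chi}(\sigma_j-1)_l(\sigma_j)_{l'}+e^{-\chi}(\sigma_j)_l(\sigma_j-1)_{l'}\Big].
\end{equation}
All of these are positive. At second order, Eq.~\eqref{cov} gives
\begin{align}
\langle\delta M\,\delta M\rangle&=LsT^2\gamma^3\,\big(c_s^{-2}+3V^2\big),\nonumber\\
\langle\delta M\,\delta Q\rangle&=LsT^2\gamma^3\,V\big(c_s^{-2}+2+V^2\big),\label{second}\\
\langle\delta Q\,\delta Q\rangle&=LsT^2\gamma^3\,\big(1+V^2(c_s^{-2}+2)\big).\nonumber
\end{align}
The cumulants are analytic inside the stable region. They behave differently in three limits, each taken after $G\to0$ and $L\to\infty$.

First, let $T\to0$ at fixed $V$. This is the Lorentz-invariant extremal limit. The term $j=1$ dominates, and every cumulant of order $l\ge2$ vanishes at least as fast as $T^{\nu+l-1}$. For $\nu=2$ the thermal part of $\Psi$ at rest reduces to $A_1/\beta^t$, which reproduces the chiral conformal result of \cite{BD}.

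Second, let $T\to0$ and $V\to1$ with the charge density $q_e=\langle Q\rangle/L=Ts\gamma^2V$ fixed. This is the extremal limit of the electric charge, and it is the counterpart of the limit studied in \cite{SH}. The distance from extremality is
\begin{equation}
\Delta=\frac{\langle M\rangle-\langle Q\rangle}{L}-\varepsilon_0\simeq\Big(\frac\nu2-1\Big)A_1T^\nu ,
\end{equation}
and $q_e\simeq\nu A_1T^\nu e^{2\chi}/4$. In Eq.~\eqref{joint}, replacing one factor of $M+Q$ by $M-Q$ costs a factor of order $e^{-2\chi}$. Hence all joint cumulants of $M$ and $Q$ of total order $l$ have the same leading behaviour,
\begin{equation}\label{nullwave}
\frac{\kappa_l}{L}\simeq q_e\Big(\frac\nu2+1\Big)_{l-1}\big(Te^{\chi}\big)^{l-1}
\propto\Delta^{-(l-1)\frac{\nu-2}{2\nu}} .
\end{equation}
They diverge for $l\ge2$, because $\nu\ge p+1\ge3$. For the F1--D0 string the variances grow as $\Delta^{-1/6}$. In \cite{SH}, by contrast, the mass and charge moments vanish at extremality.

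Third, let $T\to T_c$. Since the zero of $\zeta$ is simple, $\mu$ has a square-root branch point at $T_c$. So $P$ contains a nonzero term $(T_c-T)^{3/2}$, and
\begin{equation}
\kappa_l(M)\propto(T_c-T)^{\frac32-l},\qquad l\ge2 .
\end{equation}
For $l=2$, the first and third limits agree with the behaviour of the canonical equilibrium fluctuations in \cite{CM}.

\section{Fluctuation of the horizon entropy}

Let $J=M-\Pi=k^aF_a$ be the heat delivered in the time $L$. As usual in Einstein's theory, we assign to a fluctuation with given fluxes the entropy current of the uniform flow that has those fluxes. Short-wavelength ripples of the horizon are not counted. By Eq.~\eqref{arealaw}, the horizon entropy $S_H$ that passes any fixed radius $\rho$ then obeys
\begin{equation}
X\equiv\frac{S_H}{\langle S_H\rangle}=\Big(\frac{J}{\langle J\rangle}\Big)^{1/2}.
\end{equation}
We write $S=Ls\,k\cdot u$ for the entropy of the piece of string that has fallen in.

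Counting $J$ replaces $\beta^a$ by $\beta^a+\lambda k^a$. This leaves $k\cdot\beta$ unchanged and replaces $T^2$ by $T'^2=\theta T^2$, where $\theta=(1-2\lambda T\,k\cdot u)^{-1}$. Thus
\begin{equation}\label{KJ}
K_J(\lambda)=\frac{k\cdot u}{T}\big[P(T')-P(T)\big]
=\frac{k\cdot u}{T}\sum_jA_jT^{j\nu}\big(\theta^{\sigma_j}-1\big).
\end{equation}
The probability of $X$ is proportional to $e^{-I(X)}$, with $I(X)=\sup_\lambda[\lambda X^2\langle J\rangle-LK_J(\lambda)]$. We have $\lambda\langle J\rangle=S(1-1/\theta)/2$. Finding the stationary point gives the parametric solution
\begin{equation}\label{rate}
X^2=\frac{s(T')\,T'^3}{s\,T^3},\qquad
\frac{I}{S}=\frac{X^2}{2}\Big(1-\frac{T^2}{T'^2}\Big)-\frac{P(T')-P(T)}{Ts},\qquad 0<T'<T_c .
\end{equation}

This function has a simple upper bound. Every $\sigma_j\ge1$, so Bernoulli's inequality gives $\theta^{\sigma_j}-1\ge\sigma_j(\theta-1)$ for all $\theta>0$. The $A_j$ are positive and $\sum_j2\sigma_jA_jT^{j\nu}=Ts$. Therefore $LK_J\ge S(\theta-1)/2$, and
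\begin{equation}\label{bound}
I(X)\le\frac S2\,\sup_{\theta>0}\Big[X^2\Big(1-\frac1\theta\Big)-(\theta-1)\Big]=\frac S2\,(X-1)^2 .
\end{equation}
Throughout the range of Eq.~\eqref{rate}, deviations of the horizon entropy current are at least as likely as for a Gaussian of relative variance $1/S$. At second order, Eqs.~\eqref{cov} and \eqref{zeta} give
\begin{equation}\label{tur}
\frac{\langle\delta S_H\,\delta S_H\rangle}{\langle S_H\rangle^2}=\frac{3+c_s^{-2}}{4S}>\frac{\nu+2}{4S}\ge\frac1S .
\end{equation}

The bounds are sharp. For $\nu=2$ and $T\to0$ only the term with $\sigma_1=1$ survives, Bernoulli's inequality becomes an equality, and $I/S\to(X-1)^2/2$ for every $X>0$. These are the strings with an ${\rm AdS}_3$ throat. Eq.~\eqref{bound} resembles the quadratic bound for currents in Markov processes \cite{GHPE,PBS}, but here it follows from the equation of state of the string.

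In the limit of Eq.~\eqref{nullwave}, $\langle S_H\rangle$ stays finite while $S\simeq Lq_e/\gamma T$. So the second moment of the entropy flux does diverge at electric extremality, as \cite{SH} suggested. Its growth is $\Delta^{-(\nu-2)/2\nu}$, instead of the inverse first power found there.

\section{Conclusion and outlook}

We have computed the fluctuations of black string flow to all orders. Stationary fluctuations exist when the string is stable and its sound is slower than the horizon. For the neutral flow this requires a cavity inside the photon sphere. For the stable charged flows of section IV no cavity is needed, and the fluxes of mass, momentum and charge have the cumulants of a compound Poisson process with the spectrum \eqref{spectrum}. The cumulants vanish at Lorentz-invariant extremality, and diverge with explicit exponents at electric extremality and at the Gregory--Laflamme threshold. The horizon entropy current obeys the sharp bound \eqref{bound}.

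These results rest on Einstein's formula for a locally stable uniform string, and they hold at leading order in $G$ and $1/L$. The lumps are an exact representation of the cumulants at this order. We have not shown that they are physical constituents of the string, and it would be interesting to know whether the positivity of their spectrum has a microscopic origin. Rotating flows, and the corrections at finite $L$ near the critical limits, also remain to be studied.

\appendix

\section{Calculations about the neutral flow}

Here we derive Eq.~\eqref{neutrall}. Consider neutral strings at rest with different $\mu$, inside the same wall, and put $v=(1-\mu/R^n)^{1/2}$. Their energy density and temperature on the wall are \cite{EMbox}
\begin{equation}
\hat\varepsilon=-2C(n+1)R^n\,v,\qquad
x\equiv\frac{n}{4\pi R\,\hat T}=v\,(1-v^2)^{1/n}.
\end{equation}
The stable branch is $v^2<n/(n+2)$. On it $x$ increases from $0$ to $x_c$, where $x_c^2=\frac{n}{n+2}\big(\frac{2}{n+2}\big)^{2/n}$.

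The wall metric is fixed, with $h_{tt}=-f_R$. Setting $\hat\beta=1/\hat T=\sqrt{f_R}\,\beta^t$, we have $\Psi=\hat\beta\hat P$ and $d\Psi/d\hat\beta=-\hat\varepsilon$. The cumulants per unit time are $(-\sqrt{f_R})^l\,d^l\Psi/d\hat\beta^l$. This gives Eq.~\eqref{neutrall}, since the unperturbed flow has $x=r_0\sqrt{f_R}/R$.

We use Lagrange's inversion theorem \cite{FS}: if $v=x\,\phi(v)$, with $\phi$ analytic and $\phi(0)\ne0$, then $[x^j]v=j^{-1}[v^{j-1}]\phi(v)^j$. Taking $\phi=(1-v^2)^{-1/n}$ gives Eq.~\eqref{v}.

M\l{}otkowski and Penson \cite{MP} proved the following. For $a_1\ge1$ and $-1\le a_2\le a_1-1$, the numbers $\binom{a_1j+a_2}{j}$ are the moments of a probability measure $\varpi$ on $[0,a_1^{a_1}(a_1-1)^{1-a_1}]$. We have $a_1=1+2/n$ and $a_2=1/n-1$, and the interval is $[0,x_c^{-2}]$. So the series \eqref{v} converges on the whole stable branch, and
\begin{equation}
v'(x)=\int\frac{\varpi(d\omega)}{1-\omega x^2}
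=\frac12\int\varpi(d\omega)\int_{-\infty}^{\infty}dy\;e^{-|y|+\sqrt\omega\,xy}.
\end{equation}
The counting parameter $\lambda$ for $M$ enters $x$ linearly, and $K''(\lambda)$ is a positive multiple of $v'(x)$. Hence $K''(\lambda)=\int e^{\lambda y}\,\vartheta(dy)$ for a finite positive measure $\vartheta$. Integrating twice,
\begin{equation}
K(\lambda)=\lambda K'(0)+\int\frac{e^{\lambda y}-1-\lambda y}{y^2}\,\vartheta(dy).
\end{equation}
This is Kolmogorov's form of the generating function of an infinitely divisible law.

\section{Calculations about the charged flows}

We first prove Eq.~\eqref{series}. From $\sinh2\alpha_i=2q_i/\mu$ we get
\begin{equation}
\cosh^2\alpha_i=\frac{q_i}{\mu}\exp\Big(\arcsinh\frac{\mu}{2q_i}\Big).
\end{equation}
We insert this in the temperature \eqref{thermo}, raise it to the power $\nu$, and use $\sum_iw_i-\nu/n=1$. The result is
\begin{equation}
\mu=\tau\,\phi(\mu),\qquad \tau=BT^\nu,\qquad
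\phi(\mu)=\exp\Big(\sum_iw_i\arcsinh\frac{\mu}{2q_i}\Big).
\end{equation}
By Lagrange's theorem, $\mu=\sum_{j\ge1}\mu_j\tau^j$ with $\mu_j=j^{-1}[\mu^{j-1}]\phi^j$.

To find the sign of $\mu_j$, write $g(x)=\exp(\omega\arcsinh x)=\sum_le_lx^l$. It satisfies $(1+x^2)g''+xg'=\omega^2g$, so
\begin{equation}\label{rec}
e_0=1,\qquad e_1=\omega,\qquad e_{l+2}=\frac{\omega^2-l^2}{(l+1)(l+2)}\,e_l .
\end{equation}
The function $\phi^j$ is a product of such factors, with $\omega=jw_i$ and $x=\mu/2q_i$. In class (ii) we have $w=1+\nu/n>1$, and in class (iii) we have $w_i=1$. Thus $\omega\ge j$, and $e_0,\dots,e_{j-1}$ are positive in every factor. No other coefficients enter $[\mu^{j-1}]\phi^j$. Hence $\mu_j>0$ for all $j$.

Let $\tau_*$ be the radius of convergence of the series for $\mu$, and let $\tau_c=BT_c^\nu$. On the stable branch $\zeta>0$, so the inverse function $\mu(\tau)$ is real analytic on $[0,\tau_c)$. By Pringsheim's theorem \cite{FS}, a series with positive coefficients is singular at $\tau=\tau_*$. This excludes $\tau_*<\tau_c$. The divergence of $d\mu/d\tau$ at $\tau_c$ excludes $\tau_*>\tau_c$. So $\tau_*=\tau_c$, and the series represents $\mu$ on the whole stable branch. By monotone convergence it does so at $\tau_c$ as well.

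Now $dP=s\,dT=(nC/\nu)\,\mu\,d\tau/\tau$, and $P\to-\varepsilon_0$ as $\mu\to0$. Integrating term by term gives $A_j=nCB^j\mu_j/\nu j$, which is Eq.~\eqref{series}. The recursion \eqref{rec} is solved by
\begin{equation}
e_l=\frac{2^{l-1}\,\omega\,\Gamma\big(\frac{\omega+l}{2}\big)}{l!\;\Gamma\big(\frac{\omega-l}{2}+1\big)} .
\end{equation}
For a single charge we put $l=j-1$ and $\omega=jw$, and obtain Eq.~\eqref{single}.

We next prove Eq.~\eqref{poisson}. By Eq.~\eqref{series},
\begin{equation}\label{Psiseries}
\Psi(\beta)=-\varepsilon_0\,k\cdot\beta+\sum_jA_j\,(k\cdot\beta)\,(-\beta\cdot\beta)^{-\sigma_j}.
\end{equation}
Each term can be written as an integral of the Riesz type \cite{Riesz}. For $\delta=\sigma-(p+1)/2>0$ and future timelike $\beta$,
\begin{equation}\label{riesz}
\int d^{p+1}\xi\,(k\cdot\xi)\Big(\frac{m^2}{4}\Big)^{\delta-1}e^{\beta\cdot\xi}
=4(4\pi)^{\frac{p-1}{2}}\,\Gamma(\sigma)\Gamma(\delta)\,(k\cdot\beta)\,(-\beta\cdot\beta)^{-\sigma}.
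\end{equation}
To check this, put $\beta_\pm=\beta^t\pm\beta^z$, $U=(\xi^t-\xi^z)/2$ and $W=m^2/4U$. The future cone is $U,W>0$, and $d^{p+1}\xi=2\,dU\,dW\,d^{p-1}\xi^y$. The left side becomes
\begin{equation}
4\int dU\,dW\,d^{p-1}\xi^y\;U^\delta W^{\delta-1}
\exp\Big[-\beta_+U-\beta_-\Big(W+\frac{|\xi^y|^2}{4U}\Big)+\beta^y\cdot\xi^y\Big].
\end{equation}
The $W$ integral gives $\Gamma(\delta)\beta_-^{-\delta}$. The Gaussian integral gives $(4\pi U/\beta_-)^{(p-1)/2}e^{U|\beta^y|^2/\beta_-}$. The remaining power of $U$ is $U^{\sigma-1}$, so the $U$ integral gives $\Gamma(\sigma)\beta_-^{\sigma}(-\beta\cdot\beta)^{-\sigma}$. The powers of $\beta_-=k\cdot\beta$ add up to one, which proves Eq.~\eqref{riesz}. For $\delta=0$ the same calculation holds with $W^{\delta-1}/\Gamma(\delta)$ replaced by a unit mass at $W=0$.

The condition $\nu\ge p+1$ makes every $\delta_j\ge0$. We insert Eq.~\eqref{riesz} in Eq.~\eqref{Psiseries} and exchange the sum and the integral, which is allowed because all terms are positive. This gives
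\begin{equation}
\Psi(\beta)=-\varepsilon_0\,k\cdot\beta+\int d^{p+1}\xi\,(k\cdot\xi)\,\varrho(m^2)\,e^{\beta\cdot\xi},
\end{equation}
with $\varrho$ as in Eq.~\eqref{spectrum}. Eq.~\eqref{poisson} now follows from Eq.~\eqref{K}.

\end{document}
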